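\documentclass{amsart}
\usepackage{amssymb}

\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Ql{\overline{\mathbb Q}_\ell}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Ax--Katz theorem for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ax--Katz congruence from projective spaces to all flag varieties over finite fields, with no hypothesis on the equations or the characteristic. For a generalized Grassmannian and equations that are not all linear, the classical exponent remains valid once the number of variables is replaced by the Fano index.
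\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^{n-1}$ be the common zero locus of forms of degrees $d_1,\ldots,d_r$ over $\FF_q$. Ax \cite{Ax} and Katz \cite{Katz} strengthened the Chevalley--Warning theorem to the congruence
\begin{equation}\label{AK}
\#X(\FF_q)\equiv\#\PP^{n-1}(\FF_q)\pmod{q^\kappa},\qquad
\kappa=\Big\lceil\frac{n-\sum d_i}{\max d_i}\Big\rceil .
\end{equation}
It holds for every choice of the forms, so $X$ may be reducible, nonreduced, or of excess dimension. Esnault and Katz \cite{EK} showed that $q^\kappa$ even divides each Frobenius eigenvalue on the compactly supported cohomology of the complement of $X$.

\medskip
Much less is known when $\PP^{n-1}$ is replaced by another homogeneous variety $G/P$. Products of projective spaces are covered by the estimates of Adolphson and Sperber \cite{AS}. For a Grassmannian $G(k,n)$ one can apply the affine form of \eqref{AK} to $k\times n$ matrices. Division by the order of $GL_k(\FF_q)$ then lowers the exponent by $\frac12k(k-1)$, which leaves nothing when $k$ is large. The congruence modulo $q$ was proved by Esnault \cite{Esnault} for smooth Fano varieties, and by Fakhruddin and Rajan \cite{FR} for degenerate complete intersections in the Fano range. To our knowledge, the higher congruences for general $G/P$ have remained open. We prove them here.

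\medskip
Let $Y=G/P$ carry the ample line bundle $L$ of weight $\lambda$. With $\rho$ the half-sum of the positive roots $\beta$, put
$$
\iota=\frac{2(\lambda,\rho)}{(\lambda,\lambda)},\qquad
\gamma=\max_\beta\frac{2(\lambda,\beta)}{(\lambda,\lambda)}.
$$

\medskip
{\bf Theorem \ref{main}.}
For any sections $f_i\in H^0(Y,L^{d_i})$, $1\leq i\leq r$, the common zero locus $X$ satisfies
$$
\#X(\FF_q)\equiv\#Y(\FF_q)\pmod{q^\kappa},\qquad
\kappa=\Big\lceil\frac{\iota-\sum d_i}{\max(\gamma,d_1,\ldots,d_r)}\Big\rceil,
$$
whenever $\kappa>0$. Moreover, $q^\kappa$ divides every Frobenius eigenvalue on $H^*_c(Y\setminus X)$.

\medskip
If $P$ is maximal and $L$ generates the Picard group, then $\iota$ is the Fano index, and $\gamma$ can be omitted as soon as one equation is nonlinear. In particular, \eqref{AK} then holds on $G(k,n)$ with the same exponent for all $k$. We show that this exponent is optimal for a large class of hypersurfaces in Grassmannians, over every finite field.

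\medskip
Katz observed in \cite{Katz} that the exponent in \eqref{AK} is the Hodge level of a smooth complete intersection, measured by the first nonzero primitive Hodge number. We deduce Theorem \ref{main} from a general statement of this kind.

\medskip
{\bf Theorem \ref{transfer}.}
Let $Y$ be a smooth projective variety of dimension $N$ over $\FF_q$, with very ample line bundles $L_1,\ldots,L_r$ satisfying $H^1(Y,L_i)=0$. Suppose that these data lift to the Witt vectors, and let $2\kappa\leq N-r+1$. If restriction to smooth complete intersections in characteristic zero is bijective on $H^*(\Omega^a)$ for $a<\kappa$, then the conclusions of Theorem \ref{main} hold for all sections of $\bigoplus L_i$ over $\FF_q$.

\medskip
The idea of reaching singular fibers through Deligne's integrality theorem is due to Esnault \cite{Esnault2}. Wan and Zhang \cite{WZ} use degeneration from general complete intersections to bound Frobenius eigenvalues for subvarieties of affine and projective space. On other ambient varieties there may be cohomology that appears only on singular members of the linear system. We control it by the Radon transform, which shows that it comes from a single self-dual local system of rank one.

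\medskip
In Section \ref{sec.def} we state the results precisely and work out the exponent for generalized Grassmannians. Section \ref{sec.radon} passes from smooth hyperplane sections to arbitrary ones. In Section \ref{sec.cayley} we use the Cayley trick to prove Theorem \ref{transfer}. Section \ref{sec.flag} contains a vanishing statement on $G/P$ and the proof of Theorem \ref{main}. Section \ref{sec.sharp} deals with optimality, and Section \ref{sec.last} records what remains open.

\section{Zero loci in flag varieties}\label{sec.def}

We fix a prime $\ell$ not dividing $q$. Cohomology of a variety over a finite field means its geometric \'etale cohomology with coefficients in $\Ql$, and Frobenius means geometric Frobenius.

\begin{definition}
A Frobenius module over $\FF_Q$ is \emph{$c$-divisible} if $\alpha/Q^c$ is an algebraic integer for each of its eigenvalues $\alpha$. A constructible complex on a variety over $\FF_q$ is $c$-divisible if the stalks of its cohomology sheaves at all closed points are $c$-divisible over the residue fields.
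\end{definition}

By the trace formula, if $H^*_c(Y\setminus X)$ is $\kappa$-divisible, then $\#X(\FF_q)\equiv\#Y(\FF_q)$ modulo $q^\kappa$. We therefore state our results in terms of divisibility.

\medskip
Let $G$ be a simply connected semisimple group over $\FF_q$, let $P$ be a proper parabolic subgroup defined over $\FF_q$, and let $L$ be an ample line bundle on $Y=G/P$. Denote by $\lambda$ the corresponding dominant weight. We define $\iota$ and $\gamma$ as in the Introduction, using any positive definite form invariant under the Weyl group.

\begin{theorem}\label{main}
Let $X\subseteq Y$ be the common zero locus of sections $f_i\in H^0(Y,L^{d_i})$, where $d_1,\ldots,d_r\geq1$ and $\sum d_i<\iota$. Then $H^*_c(Y\setminus X)$ is $\kappa$-divisible for
$$
\kappa=\Big\lceil\frac{\iota-\sum d_i}{\max(\gamma,d_1,\ldots,d_r)}\Big\rceil .
$$
\end{theorem}

The proof is given in Section \ref{sec.flag}. We first draw two consequences.

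\begin{corollary}\label{rankone}
Suppose that $G$ is split and simple, $P$ is maximal, and $L$ is the ample generator of ${\rm Pic}(Y)$. Then $\iota$ is the Fano index of $Y$. If $\max d_i\geq2$, then Theorem \ref{main} holds with
$$
\kappa=\Big\lceil\frac{\iota-\sum d_i}{\max d_i}\Big\rceil .
$$
\end{corollary}

\begin{proof}
The anticanonical weight is $2\rho-2\rho_P$, where $\rho_P$ is the half-sum of the positive roots of the Levi subgroup. It is a multiple of $\lambda$, and $(\lambda,\rho_P)=0$. Hence it equals $\iota\lambda$.

\smallskip
Normalize the highest root $\theta$ by $(\theta,\theta)=2$, so that $\gamma=2(\lambda,\theta)/(\lambda,\lambda)$. If $(\lambda,\lambda)\geq2$, then $\gamma\leq2$ by the Cauchy--Schwarz inequality. Otherwise the positive integer $(\lambda,\theta)$ equals $1$, and $\gamma>2$ only if $(\lambda,\lambda)<1$. The fundamental weights with $(\lambda,\lambda)<1$ give projective spaces, the six-dimensional quadric for $B_3$, and the five-dimensional quadric for $G_2$. Projective spaces are covered by \cite{EK}. The two quadrics are also homogeneous under their orthogonal groups, for which $\gamma=2$.
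\end{proof}

The constants for the cominuscule varieties are as follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
Y&G(k,n)&Q^N&LG(n,2n)&OG^+(n,2n)&E_6/P_1&E_7/P_7\\ \hline
\iota&n&N&n+1&2n-2&12&18\\
\gamma&\frac{2n}{k(n-k)}&2&\frac4n&\frac8n&\frac32&\frac43
\end{array}
$$
Taking one linear equation on a Grassmannian gives the next statement.

\begin{corollary}\label{codes}
Suppose that $k(n-k)\geq2n$. For every alternating $k$-form on $\FF_q^n$, the number of $k$-dimensional subspaces on which it does not vanish is divisible by $q^{n-1}$. Equivalently, $q^{n-1}$ divides all weights of the Grassmann code $C(k,n)$.
\end{corollary}

\medskip
We now state the general result. Let $W=W(\FF_q)$, with fraction field $K$. Let $\mathcal Y$ be smooth and projective over $W$, with geometrically connected fibers of dimension $N$ and special fiber $Y$. Let $\mathcal L_1,\ldots,\mathcal L_r$ be line bundles on $\mathcal Y$ whose restrictions $L_i$ to $Y$ are very ample and satisfy $H^1(Y,L_i)=0$. We call a section of their direct sum \emph{transversal} if its zero scheme is smooth of codimension $r$.

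\begin{theorem}\label{transfer}
Let $\kappa$ be a positive integer with $2\kappa\leq N-r+1$. Assume that for the zero scheme $Z$ of every transversal section over $\overline K$, the maps
\begin{equation}\label{hodge}
H^j(\mathcal Y_{\overline K},\Omega^a)\longrightarrow H^j(Z,\Omega^a_Z)
\end{equation}
are bijective for all $j$ and all $a<\kappa$. Then $H^*_c(Y\setminus X_s)$ is $\kappa$-divisible for the zero locus $X_s$ of every section $s\in H^0(Y,\bigoplus L_i)$.
\end{theorem}

\section{Divisibility for singular hyperplane sections}\label{sec.radon}

This section takes place entirely over the finite field. We rely on three known results.

\medskip
\emph{Integrality.} For an open immersion $j$ of varieties over $\FF_q$, the functor $Rj_*$ preserves $c$-divisibility. This is due to Deligne \cite{Deligne} assuming resolution of singularities, and is proved unconditionally in \cite{Zheng}. The intermediate extension of a shifted lisse sheaf is obtained by successive open direct images and truncations \cite[2.1.11]{BBD}. So it is $c$-divisible whenever the lisse sheaf is.

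\medskip
\emph{The Radon transform.} Let $\PP$ be a projective space of dimension $M$, with dual $\PP^\vee$. Let $u$ and $v$ be the projections of the incidence variety $I\subset\PP\times\PP^\vee$, and put $\mathcal R(F)=Rv_*u^*F[M-1]$. Over an algebraically closed field, if $F$ is perverse, then ${}^pH^i\mathcal R(F)$ is constant for $i\neq0$. Moreover, ${}^pH^0\mathcal R$ induces an equivalence between the categories of perverse sheaves modulo constant ones. See \cite{Brylinski} and \cite[Chapter IV]{KW}.

\medskip
\emph{Characteristic cycles.} Both $\PP(T^*\PP)$ and $\PP(T^*\PP^\vee)$ are canonically identified with $I$. The projectivized characteristic cycles of $F$ and $\mathcal R(F)$ agree, up to sign, as cycles on $I$. In arbitrary characteristic this is due to Beilinson and Saito \cite{Saito}. Characteristic cycles of $\ell$-adic complexes are defined by reduction to finite coefficients.

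\begin{proposition}\label{hyper}
Let $T\subseteq\PP$ be a smooth geometrically connected projective variety of dimension $D$ over $\FF_q$, and let $c$ be an integer with $2c\leq D$. Suppose that $H^*_c(T\setminus H)$ is $c$-divisible for every hyperplane $H$ transversal to $T$, over every finite extension of $\FF_q$. Then the same holds for every hyperplane.
\end{proposition}

\begin{proof}
Let $\pi:\mathcal H\to\PP^\vee$ be the universal hyperplane section of $T$. Let $\pi'$ be the projection to $\PP^\vee$ from the complement of $\mathcal H$ in $T\times\PP^\vee$. Put
$$
A=R\pi_*\Ql[D+M-1]=\mathcal R(\Ql{}_{,T}[D]),\qquad
B=R\pi'_!\Ql[D+M-1].
$$
By base change, we must show that $B$ is $c$-divisible. It suffices to show this for each simple constituent, over $\FF_q$, of the perverse cohomology sheaves of $B$.

\smallskip
The transversal hyperplanes form a dense open set $U\subseteq\PP^\vee$. The cohomology sheaves of $B$ are lisse on $U$, and they are $c$-divisible there by hypothesis. A constituent with support $\PP^\vee$ is the intermediate extension of a shifted subquotient of one of these sheaves. It is therefore $c$-divisible.

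\smallskip
It remains to treat constituents with smaller support. The cone of the natural map from $B$ to the constant complex $R\Gamma(T,\Ql)[D+M-1]$ is $A$. Hence $A$ and $B$ have the same constituents apart from geometrically constant ones. The perverse sheaf $\Ql{}_{,T}[D]$ is geometrically simple. By the properties of the Radon transform, $A$ has at most one constituent $F$ that is not geometrically constant. This constituent is geometrically simple and occurs once. We may assume that its support $S$ has codimension $e\geq1$. On a smooth dense open subset of $S$ we then have $F=\mathcal V[M-e]$ with $\mathcal V$ lisse.

\smallskip
We claim that $\mathcal V$ has rank one. The other constituents of $A$ contribute only the zero section to its characteristic cycle. So the conormal variety of $S$ occurs in this cycle with multiplicity $\pm\,{\rm rank}\,\mathcal V$. On the other hand, the projectivized cycle is, up to sign, the projectivized conormal bundle of $T$. This is an irreducible variety taken with multiplicity one, which proves the claim.

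\smallskip
The variety $\mathcal H$ is a projective bundle over $T$, so it is smooth and proper of dimension $D+M-1$. Thus the Verdier dual of $A$ is $A(D+M-1)$. By the uniqueness of $F$, its dual is $F(D+M-1)$. On the open subset of $S$ this reads
$$
\mathcal V^\vee(M-e)\simeq\mathcal V(D+M-1).
$$
Since $\mathcal V$ has rank one, its Frobenius eigenvalue $\alpha$ at a point with residue field $\FF_Q$ satisfies
$$
\alpha^2=Q^{D-1+e}.
$$
As $D-1+e\geq D\geq2c$, the number $\alpha/Q^c$ is an algebraic integer. Hence $\mathcal V$ is $c$-divisible, and so is its intermediate extension $F$.
\end{proof}

\begin{remark}
The condition $2c\leq D$ cannot be dropped. For the Veronese surface $T\subset\PP^5$, the complement of a smooth hyperplane section has $2$-divisible cohomology. The complement of two rational lines in $\PP^2$ has $q^2-q$ points.
\end{remark}

\section{Cayley hypersurfaces and the proof of Theorem \ref{transfer}}\label{sec.cayley}

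We keep the hypotheses of Theorem \ref{transfer} and begin with the smooth case, where the argument is standard.

\begin{lemma}\label{smooth}
If $s$ is a transversal section over a finite extension $\FF_Q$ of $\FF_q$, then $H^*_c(Y\setminus X_s)$ is $\kappa$-divisible.
\end{lemma}

\begin{proof}
Since $H^1(Y,L_i)=0$, the section $s$ lifts to $W(\FF_Q)$. The zero scheme of the lift is smooth and projective of relative dimension $n=N-r$. Consider the restriction maps
$$
{\rm res}^j:H^j(Y)\longrightarrow H^j(X_s)
$$
in $\ell$-adic cohomology and in rational crystalline cohomology. Both can be computed on the generic fiber. By the weak and hard Lefschetz theorems, they are injective for $j\leq n$ and surjective for $j>n$.

\smallskip
By \cite{KM}, the characteristic polynomials of Frobenius on $H^j(Y)$ and on $H^j(X_s)$ have integer coefficients and are the same in the two theories. Taking quotients of these polynomials, we get the same statement for the kernel and cokernel of ${\rm res}^j$.

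\smallskip
The crystalline cohomology groups, with the Hodge filtrations of the generic fibers, are weakly admissible filtered $\varphi$-modules \cite{Faltings}. Hence so are the kernel and cokernel of ${\rm res}^j$. By \eqref{hodge}, all jumps of their Hodge filtrations are at least $\kappa$. A nonzero subisocrystal with all slopes less than $\kappa$ would then violate weak admissibility. So all slopes are at least $\kappa$.

\smallskip
It follows that each eigenvalue $\alpha$ on the kernel or cokernel is an algebraic integer with $v(\alpha)\geq\kappa\,v(Q)$ at all places $v$ dividing $Q$. Thus these modules are $\kappa$-divisible. The long exact sequence of the pair $(Y,X_s)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $T\to Y$ be the projective bundle of rank one quotients of $\bigoplus L_i$. It has dimension $D=N+r-1$. Its tautological line bundle is very ample, with space of sections $H^0(Y,\bigoplus L_i)$. A nonzero section $s=(f_1,\ldots,f_r)$ therefore defines a hyperplane section $H_s\subset T$, its Cayley hypersurface. Locally it is given by
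$$
y_1f_1+\cdots+y_rf_r=0.
$$
A point of $H_s$ is singular exactly when all $f_i$ and $\sum y_i\,df_i$ vanish there. So the hyperplane is transversal to $T$ if and only if $s$ is transversal.

\smallskip
The hypersurface $H_s$ contains the fibers of $T$ over $X_s$ and cuts a hyperplane in every other fiber. Thus $T\setminus H_s\to Y\setminus X_s$ is a bundle of affine spaces of dimension $r-1$, and
\begin{equation}\label{cayley}
H^{j+2r-2}_c(T\setminus H_s)\simeq H^j_c(Y\setminus X_s)(1-r).
\end{equation}

\smallskip
Put $c=\kappa+r-1$. The inequality $2\kappa\leq N-r+1$ says that $2c\leq D$. By Lemma \ref{smooth} and \eqref{cayley}, the hypothesis of Proposition \ref{hyper} is satisfied. Applying the proposition and using \eqref{cayley} again, we get the theorem for every $s\neq0$. For $s=0$ the complement is empty.
\end{proof}

\section{Twisted forms on flag varieties and the proof of Theorem \ref{main}}\label{sec.flag}

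To verify \eqref{hodge} we need a vanishing theorem in characteristic zero. Results of this type for Hermitian symmetric spaces go back to Snow \cite{Snow}. The following version holds for all parabolic subgroups and uses only an inequality of Kostant.

\begin{lemma}\label{vanish}
Let $Y=G/P$ be a flag variety over an algebraically closed field of characteristic zero. If $m>0$ and $m+\gamma a<\iota$, then
$$
H^*(Y,\Omega^a_Y\otimes L^{-m})=0.
$$
\end{lemma}

\begin{proof}
Pulling back to the full flag variety does not change the cohomology. The pullback is filtered by line bundles of weights $\mu=-m\lambda-\sigma$, where $\sigma$ is a sum of $a$ distinct positive roots.

\smallskip
Suppose that one of these line bundles has nonzero cohomology. By Bott's theorem \cite{Bott}, the weight $\mu+\rho$ is conjugate under the Weyl group to the sum of $\rho$ and a dominant weight. Therefore $|\mu+\rho|\geq|\rho|$. On the other hand, $\rho-\sigma$ is a weight of the irreducible representation of highest weight $\rho$, so $|\rho-\sigma|\leq|\rho|$, see \cite{Kostant}. It follows that
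\begin{align*}
0\leq|\mu+\rho|^2-|\rho-\sigma|^2
&=m^2(\lambda,\lambda)-2m(\lambda,\rho)+2m(\lambda,\sigma)\\
&\leq m(\lambda,\lambda)(m-\iota+\gamma a).
\end{align*}
The last expression is negative, which is a contradiction.
\end{proof}

For the rest of this section we put
$$
\delta=\max(\gamma,d_1,\ldots,d_r),\qquad
x=\frac{\iota-\sum d_i}{\delta}>0,\qquad \kappa=\lceil x\rceil .
$$

\begin{lemma}\label{level}
In characteristic zero, let $Z\subset Y$ be the zero scheme of a transversal section of $E=\bigoplus L^{d_i}$. Then $H^j(Y,\Omega^a_Y)\to H^j(Z,\Omega^a_Z)$ is bijective for all $j$ and all $a<\kappa$.
\end{lemma}

\begin{proof}
The conormal sequence gives a resolution of $\Omega^a_Z$ by the bundles
$$
({\rm Sym}^tE^\vee\otimes\Omega_Y^{a-t})|_Z,\qquad 0\leq t\leq a.
$$
Each of these has a Koszul resolution on $Y$. It is thus enough to show that
$$
\Lambda^iE^\vee\otimes{\rm Sym}^tE^\vee\otimes\Omega_Y^{a-t}
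$$
has no cohomology for $(i,t)\neq(0,0)$. This bundle is a direct sum of bundles $\Omega_Y^{a-t}\otimes L^{-m}$ with $0<m\leq d_1+\cdots+d_r+t\delta$. Since $a\leq\kappa-1<x$, we have
$$
m+\gamma(a-t)\leq d_1+\cdots+d_r+\delta a<\iota,
$$
and Lemma \ref{vanish} applies.
\end{proof}

\begin{lemma}\label{range}
Let $N=\dim Y$. Then $\iota\leq N+1$. Moreover, either $(Y,L)\simeq(\PP^N,\mathcal O(1))$ or $2\kappa\leq N-r+1$.
\end{lemma}

\begin{proof}
The Hilbert polynomial $\chi(Y,L^t)$ has degree $N$ and does not depend on the characteristic. By Lemma \ref{vanish} with $a=0$, it vanishes at $t=-m$ for all integers $0<m<\iota$. Hence $\iota\leq N+1$. If $\iota>N$, then this polynomial is $\binom{t+N}{N}$, since its value at zero is $1$. In that case $L$ embeds $Y$ as a variety of degree one, so $Y$ is a projective space.

\smallskip
Now assume that $\iota\leq N$. It suffices to prove $x\leq\frac12(N-r)$. For $\delta\geq2$ this follows from $0<\iota-\sum d_i\leq N-r$. For $\delta<2$, observe that exactly $N$ terms of the sum $2(\lambda,\rho)=\sum_{\beta>0}(\lambda,\beta)$ are nonzero. This gives $\iota\leq\frac12N\gamma$, and so
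$$
x\leq\frac\iota\gamma-\frac r\delta\leq\frac N2-\frac r2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(Y,L)\simeq(\PP^N,\mathcal O(1))$, then $\kappa$ is at most the Ax--Katz exponent by Lemma \ref{range}, and the statement follows from \cite{EK}. Otherwise $2\kappa\leq N-r+1$.

\smallskip
The group $G$ is quasi-split, so $G$, $P$ and $L$ lift to $W(\FF_q)$. Ample line bundles on $Y$ are very ample, and they have no higher cohomology by Kempf's theorem, see \cite{Jantzen}. Condition \eqref{hodge} holds by Lemma \ref{level}. It remains to apply Theorem \ref{transfer} with $L_i=L^{d_i}$.
\end{proof}

\section{Optimality for Grassmannians}\label{sec.sharp}

Ax showed that his exponent is optimal by using sums of monomials in disjoint sets of variables. We adapt this example, with the cyclically consecutive Pl\"ucker coordinates in the role of the variables.

\begin{proposition}\label{sharp}
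Let $2\leq k\leq n-2$ with $\gcd(k,n)=1$, and let $2\leq d<n$ with $n\not\equiv1\pmod d$. Put $\kappa=\lceil(n-d)/d\rceil$. Over every finite field there is a hypersurface $X$ of degree $d$ in $Y=G(k,n)$ with
$$
\#X(\FF_q)-\#Y(\FF_q)\equiv\pm q^{\kappa}\pmod{q^{\kappa+1}}.
$$
\end{proposition}

\begin{proof}
For $i\in\ZZ/n$, let $p_i$ be the Pl\"ucker coordinate with columns $i,\ldots,i+k-1$. For $S\subseteq\ZZ/n$ put
$$
x_S=\#\{y\in Y(\FF_q):p_i(y)=0\text{ for all }i\in S\}-\#Y(\FF_q).
$$
We have $n\geq5$ and $\gamma\leq n/(n-2)<2$. So by Theorem \ref{main}, for each proper subset $S$,
\begin{equation}\label{xS}
q^v\mid x_S\quad\text{for some integer }v>\tfrac12(n-|S|).
\end{equation}
The alternating sum $\sum_S(-1)^{|S|}x_S$ counts the points at which no $p_i$ vanishes. For $\gcd(k,n)=1$, Galashin and Lam \cite{GL} show that this number is $(q-1)^n\,\#Y(\FF_q)/(q^n-1)$. Together with \eqref{xS}, this gives
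\begin{equation}\label{xall}
x_{\ZZ/n}\equiv\pm1\pmod q.
\end{equation}

\smallskip
Put $b=\kappa+1=\lceil n/d\rceil$. Since $n\not\equiv1\pmod d$, we can divide $\ZZ/n$ into $b$ blocks of sizes between $2$ and $d$. For the $j$-th block choose a monomial $m_j$ of degree $d$ that involves exactly the $p_i$ of that block, at least one of them with exponent one. Define $X$ by
$$
m_1+\cdots+m_b=0.
$$

\smallskip
The polynomial $1+t+\cdots+t^{k-1}$ is a unit in $\ZZ[t]/(1+t+\cdots+t^{n-1})$. Hence the diagonal torus of $PGL_n(\FF_q)$ acts on $(p_1:\cdots:p_n)$ by all possible rescalings. Consider an orbit on which exactly $u$ of the $m_j$ are nonzero. The proportion of its points that lie on $X$ is the probability that $u$ independent uniform elements of $\FF_q^*$ add up to zero, namely
$$
\frac1q\big(1+(q-1)(1-q)^{-u}\big).
$$
Let $z_j$ be the indicator function of $m_j=0$. Then $(1-q)^{-u}=\prod_j\frac{qz_j-1}{q-1}$. Summing over $Y(\FF_q)$ gives
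$$
q(q-1)^{b-1}\big(\#X(\FF_q)-\#Y(\FF_q)\big)
=\sum_{y\in Y(\FF_q)}\Big(\prod_{j=1}^b(qz_j(y)-1)-(q-1)^b\Big).
$$
We expand each $z_j$ by inclusion and exclusion over its block. The right hand side becomes
$$
\sum_{S\subseteq\ZZ/n}(-1)^{b+|S|}q^{b(S)}x_S,
$$
where $b(S)$ is the number of blocks that meet $S$. Every block has at least two elements, so $b(S)+\frac12(n-|S|)\geq b$. By \eqref{xS}, all terms with $S\neq\ZZ/n$ are divisible by $q^{b+1}$. By \eqref{xall}, the remaining term is $\pm q^b$ modulo $q^{b+1}$. Dividing by $q$ finishes the proof.
\end{proof}

\section{Comments}\label{sec.last}

\begin{remark}
We do not determine the best exponent for every $Y$ and every multidegree, and for linear equations Theorem \ref{main} is not always optimal. The complement in $G(2,n)$ of the hyperplane given by a skew form of rank $2j$ has $q^{2(n-j-1)}(q^{2j}-1)/(q^2-1)$ points \cite{Nogin}. So the best exponent for one hyperplane is $n-2$ for even $n$ and $n-1$ for odd $n$. Our theorem gives $n-2$ in both cases. The even case shows that $\gamma$ cannot be omitted from the general formula.
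\end{remark}

\begin{remark}
Theorem \ref{transfer} allows very ample line bundles that are not proportional. It does not cover globally generated bundles that fail to be ample, such as those defining Fano schemes of linear subspaces. For these, the constant sheaf on $T$ is replaced by its direct image in projective space. This may have several simple constituents, and the rank one argument of Proposition \ref{hyper} no longer applies as it stands.
\end{remark}

\begin{remark}
It would be interesting to find an elementary proof of Corollary \ref{codes}. The only use of characteristic zero in our argument is to bound the slopes of smooth members of the linear system, so one may also hope for a direct $p$-adic proof of Theorem \ref{main}.
\end{remark}

\end{document}
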